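# Exact solution of the inhomogeneous critical Ising model with duality-twisted boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the ferromagnetic Ising model on a torus with a Kramers–Wannier duality seam for arbitrary self-dual, doubly periodic couplings. The row transfer matrices need not commute, and every periodic planar lattice that a translation maps to its dual is included. We obtain all eigenvalues of the transfer matrix. We prove that, to all orders in the inverse circumference, every low-lying level is a linear combination of the local integrals of motion of the $c=1/2$ theory, with coefficients independent of the level. This gives the complete asymptotic expansion of the twisted partition function. It also shows that the amplitude ratios found for the homogeneous square lattice hold on all these lattices and at every order. The corresponding result for periodic boundary conditions is derived for every critical, doubly periodic planar ferromagnet.

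## 1. Introduction

The leading finite-size corrections of a critical two-dimensional system are fixed by its central charge and conformal dimensions [1]. The subleading ones come from irrelevant operators, whose couplings depend on the lattice but may cancel in suitable ratios [2]. For the Ising model with periodic boundary conditions, Izmailian and Hu found ratios that agree at every order on the square, triangular and honeycomb lattices. They asked for a conformal description of all these orders [3].

Besides periodic and antiperiodic boundary conditions, the critical Ising model admits a twist by Kramers–Wannier duality [4]. The twisted quantum chain was studied in Refs. [5], and recently in Ref. [6]. The corresponding lattice seam was constructed in Refs. [7,8]. Poghosyan, Izmailian and Kenna [9] solved the homogeneous square lattice with this seam by a functional equation. They obtained the conformal partition function

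$$Z_{(1,2)}(q)=\chi_{1/16}\,(\chi_0+\chi_{1/2})^*+\chi_{1/16}^*\,(\chi_0+\chi_{1/2}).\tag{1.1}$$

They also found amplitude ratios that are independent of the anisotropy, proposed that these are universal, and reproduced the first two orders by conformal perturbation theory.

Other work has addressed either higher orders or general lattices, in both cases without the seam. For regular lattices the full expansion on the torus is known [10], and Nigro related the expansion of the square-lattice eigenvalues to conformal integrals of motion [11]. Poghosyan identified the leading perturbation of the periodic square lattice, leaving higher orders, the full spectrum and other lattices open [12]. For general periodic planar lattices, the constant term in the logarithm of the torus partition function is known to be universal [13,14]. Universality of the subleading ratios cannot be taken for granted, since numerically they change with the spin and with the range of the interaction [15].

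In this paper we allow an independent coupling on every bond of a unit cell of any size, subject only to the self-duality required by the twist. Let the cylinder be $n$ cells wide. We prove that the low-lying eigenvalues $\Lambda$ of the transfer matrix satisfy, for every $K$,

$$-\log\Lambda=nf_{\rm bulk}+\sum_{k=1}^{K}\Big(\frac{2\pi}{n}\Big)^{2k-1}\big(g_kI_{2k-1}+g_k^*\bar I_{2k-1}\big)+O(n^{-2K-1}),\tag{1.2}$$

or the complex conjugate relation. The levels are labelled by arbitrary finite sets $\mathcal A\subset\{1,2,\dots\}$ and $\bar{\mathcal A}\subset\{\frac12,\frac32,\dots\}$, and

$$I_{2k-1}=\sum_{r\in\mathcal A}r^{2k-1}-\tfrac12\zeta(1-2k,1),\qquad \bar I_{2k-1}=\sum_{r\in\bar{\mathcal A}}r^{2k-1}-\tfrac12\zeta(1-2k,\tfrac12),\tag{1.3}$$

where $\zeta$ is the Hurwitz zeta function. The lattice enters only through the real constant $f_{\rm bulk}$ and one complex number $g_k$ per order.

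The functional equation of Ref. [9] does not determine the spectrum here, because the rows do not commute. We use instead Kaufman's spinor method [16] and a maximum principle due to Chelkak [17].

Section 2 defines the model, and Sec. 3 expresses its transfer matrix through Majorana operators. In Sec. 4 we find all eigenvalues and prove Eq. (1.2). The torus partition function is expanded in Sec. 5. Section 6 gives the amplitude ratios, including those for periodic boundary conditions, and Sec. 7 identifies the perturbing conformal fields. We conclude in Sec. 8.

## 2. Inhomogeneous Ising model with a duality seam

Consider a square array with vertices $(x,y)$, where $x$ is taken modulo $2L$. Spins $\sigma=\pm1$ sit on the vertices with $x+y$ even. The face $(j,y)$ is the one with NE corner $(j,y)$, and we call it even or odd according to the parity of $j+y$. Each face couples two spins $\sigma,\sigma'$ along a diagonal. We put $\delta=(1-\sigma\sigma')/2$.

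The columns $j=1,\dots,N$, with $N=2L-1$, are regular. Each of their faces has its own parameter $u=u_{j,y}\in[0,\pi/4]$ and the weight

$$W_{\rm even}=\tfrac12\,i^{\delta}\big(e^{-iu}+e^{iu}\sigma\sigma'\big),\qquad W_{\rm odd}=\tfrac{e^{i\pi/4}}{\sqrt2}\,(-i)^{\delta}\big(e^{-iu}-ie^{iu}\sigma\sigma'\big).\tag{2.1}$$

These are the usual non-negative weights. For equal and unequal spins they are $\cos u$ and $\sin u$ on even faces, and $\sqrt2\cos(\frac\pi4-u)$ and $\sqrt2\sin(\frac\pi4-u)$ on odd faces. The couplings are thus $e^{-2J}=\tan u$ and $e^{-2J}=\tan(\frac\pi4-u)$, which are dual to each other.

The column $j=2L$ is the $(1,2)$ seam of Refs. [7,9]:

$$W^{(1,2)}_{\rm even}=-\tfrac{1}{\sqrt2}\,e^{-i\pi/8}\,i^{\delta},\qquad W^{(1,2)}_{\rm odd}=-e^{i\pi/8}(-i)^{\delta}.\tag{2.2}$$

We assume that $u_{j,y}$ has horizontal period $p$ and even vertical period $p'$. The torus has $N=np$ regular columns and $mp'$ rows, so $p$ and $n$ are odd. A shift by $p$ exchanges even and odd faces, and therefore maps the model to its dual. Reference [9] treats constant $u$.

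The extreme values of $u$ produce other lattices. Draw the SW–NE diagonal of every face with $u=0$, and the NW–SE diagonal of every face with $u=\pi/4$. A diagonal joining two spins is an infinite bond, and a diagonal joining two empty vertices crosses an absent bond. The connected components formed by these diagonals in the periodic plane, including isolated vertices, will be called clusters.

We call the couplings *admissible* if all clusters are finite trees, and we assume this throughout. The admissible set contains the open cube $0<u_{j,y}<\pi/4$ and lies in its closure, so it is connected. Appendix A shows that every periodic planar ferromagnet that a translation maps to its dual arises from admissible couplings.

## 3. The transfer matrix in Majorana form

Let $T$ be the transfer matrix of $p'$ rows, so that $Z={\rm Tr}\,T^m$. It commutes with the reversal $R$ of all spins.

Complex conjugation multiplies each factor $(\pm i)^\delta$ in Eq. (2.2) by $\sigma\sigma'$, while the product of the two prefactors is real. The factors $\sigma\sigma'$ telescope along the seam, so $T^*=\sigma_0T\sigma_0$, where $\sigma_0$ is the spin operator at $x=0$. Since $\sigma_0$ anticommutes with $R$, the spectra in the sectors $R=\pm1$ are complex conjugate. It suffices to study $R=1$.

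The spins of one row form a closed zigzag $\sigma_x=(-1)^{\mu_x}$, with $\mu_x\in\{0,1\}$, in which face $j$ couples $\sigma_{j-1}$ and $\sigma_j$. We have $(\pm i)^\delta=(\pm i)^{\mu+\mu'}(-1)^{\mu\mu'}$, and each spin belongs to one even and one odd face of the row. The factors $(\pm i)^\delta$ of the row therefore multiply to

$$D=\prod_{j=1}^{2L}(-1)^{\mu_{j-1}\mu_j}.$$

We view $D$ as a matrix from the spins with even $x$ to those with odd $x$. Rows with odd $y$ contain $D$, and rows with even $y$ contain $D^{\mathsf T}$. Let $X_x$ reverse the spin at $x$. Directly from the definition,

$$DR=RD=D,\qquad D^{\mathsf T}D=2^L(1+R),\qquad \sigma_{x-1}\sigma_{x+1}D=DX_x\quad(x\text{ even}).\tag{3.1}$$

For $1\le x\le N-1$ put $\Gamma_x=X_x$ if $x$ is even and $\Gamma_x=\sigma_{x-1}\sigma_{x+1}$ if $x$ is odd. These operators square to one, neighbours anticommute, and all other pairs commute. Hence $\Gamma_x=i\gamma_x\gamma_{x+1}$ defines a representation of the even part of the Clifford algebra

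$$\{\gamma_j,\gamma_l\}=2\delta_{jl},\qquad 1\le j,l\le N.$$

The sector $R=1$ has dimension $2^{L-1}$, so it carries the irreducible spinor representation.

Now expand the brackets in Eq. (2.1) along a row, and label each term by the set of faces in which $\sigma\sigma'$ is chosen. Each face contains one lower spin, so by Eq. (3.1) sets of odd size give zero in the sector $R=1$. We split a set of even size into consecutive pairs.

A pair $j<j'$ inserts $\prod_{x=j}^{j'-1}\sigma_{x-1}\sigma_{x+1}$. By Eq. (3.1) this is a product of $\Gamma_j,\dots,\Gamma_{j'-1}$, standing to the right of $D$ or to the left of $D^{\mathsf T}$. The factors that come from upper spins stand first, and they are the $\Gamma_x$ for which face $x$ is odd. Restoring increasing order therefore gives $(-i)^2$ for each odd face strictly between $j$ and $j'$. In addition, Eq. (2.1) gives $-i$ for each of $j,j'$ that is an odd face. The pair thus contributes

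$$(-i)^{j'-j}\,\Gamma_j\cdots\Gamma_{j'-1}=\gamma_j\gamma_{j'}.$$

Operators belonging to different pairs commute. The constants from two rows multiply to

$$\big(2^{-3/2}e^{i\pi/4}\big)^N\,2^{-1/2}\,2^{L+1}=2^{1-N}e^{i\pi N/4}.$$

With $v_j^\pm=e^{-iu_{j,y}}\pm e^{iu_{j,y}}\gamma_j$ we obtain, in the sector $R=1$,

$$T=t_{p'}\cdots t_1,\qquad t_y=\mathcal N\,\big[v_1^+\cdots v_N^+\big]_{\rm even},\qquad \mathcal N=2^{(1-N)/2}e^{i\pi N/8},\tag{3.2}$$

where the subscript selects the terms of even degree in $\gamma$. A related Majorana construction for the homogeneous chain appears in Ref. [18].

Next we find how $t_y$ acts on the $\gamma_j$. Write $c_j=\cos2u_{j,y}$, $s_j=\sin2u_{j,y}$ and $G_j=v_1^-\cdots v_j^-v_{j+1}^+\cdots v_N^+$. From

$$\gamma_jv_j^+=c_jv_j^++is_jv_j^-,\qquad v_j^-\gamma_j=-is_jv_j^+-c_jv_j^-$$

we get

$$\gamma_jG_0=c_jG_{j-1}+is_jG_j,\qquad G_N\gamma_j=-is_jG_{j-1}-c_jG_j.$$

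The even parts of $G_0$ and $G_N$ agree, and their odd parts are opposite. Put $\gamma_j'=(-1)^{j-1}\gamma_j$ and $\phi_j=(-1)^j\mathcal N[G_j]_{\rm odd}$. Then $\phi_N=\phi_0$, and taking odd parts gives

$$\gamma'_jt_y=c_j\phi_{j-1}-is_j\phi_j\equiv(A_y\phi)_j,\qquad t_y\gamma'_j=c_j\phi_j-is_j\phi_{j-1}\equiv(B_y\phi)_j.\tag{3.3}$$

This defines the $N\times N$ matrices $A_y$ and $B_y$.

Finally, let "rev" denote reversal of the order of all factors $\gamma_j$. We have $v_j^+v_j^-=-2is_j$ and $(v_j^\pm)^2=2c_j\pm2\gamma_j$. Multiplying from the inside out gives

$$G_0G_N^{\rm rev}=G_NG_0^{\rm rev}=\prod_j(-2is_j).$$

In the same way, $G_0G_0^{\rm rev}$ and $G_NG_N^{\rm rev}$ equal $\prod_j2c_j$ plus opposite terms linear in $\gamma$. Since $t_y=\frac12\mathcal N(G_0+G_N)$,

$$t_yt_y^{\rm rev}=e^{i\pi N/4}\Big[\prod_jc_j+(-i)^N\prod_js_j\Big]=e^{i\pi N/4}\det B_y.\tag{3.4}$$

## 4. Eigenvalues of the transfer matrix

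### 4.1 The exact spectrum

Suppose first that $0<u_{j,y}<\pi/4$. Then $\det B_y\neq0$, because $N$ is odd. By Eqs. (3.3) and (3.4), $T$ is invertible and

$$T^{-1}\gamma'T=\mathcal O\gamma',\qquad \mathcal O=A_{p'}B_{p'}^{-1}\cdots A_1B_1^{-1}.$$

Hence $T$ is a scalar multiple of an element of ${\rm Spin}(N,\mathbb C)$. Its semisimple part is conjugate to $\lambda\prod_{l=1}^{L-1}\exp(\frac i2\alpha_l\gamma_{2l-1}\gamma_{2l})$ with $\lambda^2=TT^{\rm rev}$, and $\mathcal O$ has the eigenvalues $1$ and $e^{\pm\alpha_l}$. Choose $\rho_l=e^{\pm\alpha_l}$ with $|\rho_l|\le1$. The eigenvalues of $T$ in the sector $R=1$, counted with algebraic multiplicity, are then

$$\Lambda=\Lambda_0\prod_{l\in\mathcal S}\rho_l,\qquad \mathcal S\subset\{1,\dots,L-1\},\tag{4.1}$$

where $\Lambda_0^2\prod_l\rho_l=TT^{\rm rev}$.

To use the periodicity, consider the operator $(\mathcal K\phi)_y=B_y\phi_y-A_{y-1}\phi_{y-1}$ on functions $\phi(x,y)$ with multipliers $(z,w)$:

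$$\phi(x-p,y)=z\,\phi(x,y),\qquad \phi(x,y-p')=w\,\phi(x,y).$$

On these functions $A_y$, $B_y$ and $\mathcal O$ become $p\times p$ matrices depending on $z$. The characteristic polynomial of the unit cell is

$$P(z,w)=\det\mathcal K(z,w)=\det\big(1-w\,\mathcal O(z)\big)\prod_y\det B_y(z).\tag{4.2}$$

Fourier decomposition and Eq. (3.4) now give

$$e^{i\pi Np'/4}\prod_{z^n=1}P(z,w)=\Lambda_0^2\,(1-w)\prod_{l=1}^{L-1}(\rho_l-w)(1-\rho_lw).\tag{4.3}$$

Since $\Lambda_0$ and the $\rho_l$ are bounded, Eqs. (4.1) and (4.3) extend to $0\le u_{j,y}\le\pi/4$ by passing to convergent subsequences. They determine the whole spectrum up to the sign of $\Lambda_0$, which is fixed in Sec. 4.3.

Regard $\phi$ as the values of a function $F$ on the vertical edges of the array. Then $\mathcal K\phi=0$ says that $F$ extends to the horizontal edges so that, on each face,

$$F_{\rm t}=cF_{\rm l}-isF_{\rm r},\qquad F_{\rm b}=cF_{\rm r}-isF_{\rm l}.\tag{4.4}$$

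The subscripts denote the top, bottom, left and right edges. This is a form of the propagation equation for the fermion of Kadanoff and Ceva [19]. Any two solutions on a face satisfy

$$F_{\rm t}F'_{\rm t}+F_{\rm r}F'_{\rm r}=F_{\rm l}F'_{\rm l}+F_{\rm b}F'_{\rm b}.\tag{4.5}$$

Summing Eq. (4.5) along each row gives $\mathcal O(1/z)^{\mathsf T}\mathcal O(z)=1$. Together with $\det A_y(z)=z\det B_y(1/z)$, this proves the first of the symmetries

$$P(z,w)=-z^{p'}w^pP(1/z,1/w),\qquad P(z,w)^*=P(-z^*,w^*).\tag{4.6}$$

The second holds because complex conjugation of $\mathcal K$ is the same as conjugation by $(-1)^{x+y}$, and $p$ is odd while $p'$ is even. The first symmetry implies $P(1,1)=0$.

### 4.2 Zeros of the characteristic polynomial

We show that $(\pm1,1)$ are the only zeros of $P$ with $|z|=|w|=1$, and we find their local form. Such questions are often treated with the theory of Harnack curves [20,21]. We give a direct argument, adapting Smirnov's primitive of $F^2$ [22] and Chelkak's maximum principle for it [17].

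**Real solutions.** By Eq. (4.5), a solution $F$ of Eq. (4.4) in the plane has a primitive $S_F$ on the vertices, which increases by $F(e)^2$ when an edge $e$ is traversed eastwards or southwards. A product of two solutions has a primitive in the same sense.

Let $\eta(e)$ be the value of $(-1)^{x+y}$ at the eastern or southern end of $e$. Then $\tilde F=\eta F^*$ is again a solution, and we call $F$ *real* if $\tilde F=F$. In that case $F^2=\eta|F|^2$, so $S_F$ can be taken real. On each edge $e$, its value at the spin exceeds its value at the empty vertex by $|F(e)|^2$.

**Maximum principle.** *If $F$ is real and $S_F$ attains a global maximum, then $F=0$.*

To prove this, note that Eq. (4.4) and its inverse express the value on each edge $e$ of a face through the two adjacent edges:

$$F(e)=\kappa'\,\omega(e,e')F(e')+\kappa''\,\omega(e,e'')F(e'').\tag{4.7}$$

At the NW and SE corners, $\kappa=c$ and $\omega=1$. At the NE and SW corners, $\kappa=s$, and $\omega$ is $-i$ or $i$ according as $e$ is horizontal or vertical. The product of the phases $\omega$ equals $-1$ around each face and around each vertex. For real $F$, the three terms of Eq. (4.7) are all real or all imaginary.

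The maximum is attained at a spin. It is then attained on the whole cluster of that spin, because Eq. (4.7) makes $S_F$ equal at the two ends of a drawn diagonal. Walk around this cluster, passing successively through all edges incident to it. The walk encloses $\nu$ vertices and $\nu-1$ faces for some $\nu$, so the product of the phases along it is $-1$.

Consider a step $e\to e'$ of the walk with $F(e)\ne0$. In a face with $u=0$ or $\pi/4$ we have $\omega(e,e')F(e')=F(e)$. In any other face, $e$ and $e'$ meet at a maximum of $S_F$, and $e''$ leads to the opposite spin, so $|F(e'')|\le|F(e)|$. Since $0<\kappa',\kappa''<1$, Eq. (4.7) shows that $\omega(e,e')F(e')$ is a positive multiple of $F(e)$. After a full turn this contradicts the total phase $-1$.

Thus $F$ vanishes on all edges incident to the cluster. It then vanishes on every adjacent face with $0<u<\pi/4$, so the maximum spreads along every non-zero bond. These bonds connect all spins, because one can walk around each finite tree of absent bonds. Hence $F=0$.

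**Location of the zeros.** If the increments of a primitive $S$ have multipliers $(z_0,w_0)\neq(1,1)$, then $S$ can be chosen with the same multipliers. Indeed, suppose $z_0\ne1$. The difference $S(x-p,y)-z_0S(x,y)$ is constant, and we remove it by adding a constant to $S$. Then $S(x,y-p')-w_0S(x,y)$ is a constant with multiplier $z_0$, so it vanishes. The case $w_0\ne1$ is the same.

Let $F\ne0$ be a solution with $|z|=|w|=1$. The product $F\tilde F=\eta|F|^2$ has multipliers $(-1,1)$, because $p$ is odd. It therefore has a real primitive $Q$ with periods $(2p,0)$ and $(0,p')$.

The real solutions $F_\alpha=e^{i\alpha}F+e^{-i\alpha}\tilde F$ have the primitives

$$S_\alpha=2\,{\rm Re}\big(e^{2i\alpha}S_F\big)+2Q.\tag{4.8}$$

No $F_\alpha$ vanishes, since otherwise $ie^{i\alpha}F$ would be a non-zero real solution with the periodic primitive $Q$. Hence no $S_\alpha$ attains a maximum.

If $(z^2,w^2)\ne(1,1)$, we can choose $S_F$ with periodic modulus. The periodic function $|S_F|+Q$ then has a maximum at some vertex. For the $\alpha$ that makes $e^{2i\alpha}S_F\ge0$ at this vertex, $S_\alpha$ has a maximum there too. This contradiction shows that $z,w\in\{\pm1\}$.

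Now let $F\ne0$ be any solution with periods $(p,0)$ and $(0,2p')$. The discussion of Eq. (4.8) applies to it with a doubled cell. The increments of $S_F$ over the two periods must be linearly independent over $\mathbb R$, since otherwise some $S_\alpha$ would be periodic. In particular, the horizontal increment is a complex quadratic form in $F$ with no non-trivial zero. The space of such solutions therefore has dimension at most one.

Since $P(1,1)=0$, it follows that $\ker\mathcal K(1,1)$ is one-dimensional and $P(1,-1)\neq0$. Equation (4.6) gives the corresponding statements at $z=-1$.

**Local form.** Let $F$ span the kernel at $(1,1)$. Denote by $\phi$ its values on the vertical edges of the cell, and by $\ell$ its values on the bottom edges of the faces. Let $\pi_1$ and $\pi_2$ be the eastward and southward increments of $S_F$ over one cell. We have just shown that they are independent over $\mathbb R$.

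Summing Eq. (4.5) over the cell gives, for any vector $\phi'$,

$$\ell^{\mathsf T}\mathcal K(z,w)\phi'=(1-z)\sum_{y=1}^{p'}\phi(p,y)\phi'(p,y)+(1-w)\sum_{j=1}^pF_{\rm t}(j,p')\,\big(A_{p'}(z)\phi'_{p'}\big)_j.$$

Thus $\ell$ is a left null vector of $\mathcal K(1,1)$, and it is non-zero because $\pi_1\ne0$. The adjugate of $\mathcal K(1,1)$ is then a non-zero multiple of $\phi\,\ell^{\mathsf T}$. To first order, $P$ is therefore a non-zero multiple of $(1-z)\pi_2+(1-w)\pi_1$.

By the implicit function theorem, the zeros near $(1,1)$ form one analytic curve,

$$P\big(e^{-i\theta},e^{-\varepsilon(\theta)}\big)=0,\qquad \varepsilon(\theta)=\sum_{k\ge1}g_k\theta^{2k-1},\qquad g_1=-i\pi_2/\pi_1.\tag{4.9}$$

The function $\varepsilon$ is odd by Eq. (4.6). Equation (4.9) defines the constants $g_k$.

We have ${\rm Re}\,g_1\ne0$ for all admissible couplings. For constant $u$ one can take $\phi=1$, which gives $g_1=-i(p'/p)e^{4iu}$. By connectedness, ${\rm Re}\,g_1>0$ always. By Eq. (4.6), the zeros near $(-1,1)$ with $|z|=1$ are $z=e^{-i(\pi-\theta)}$, $w=e^{-\varepsilon(\theta)^*}$.

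It follows from Eq. (4.3) that all $|\rho_l|<1$. Thus $\Lambda_0$ is the only eigenvalue of largest modulus in its sector, and it depends continuously on the couplings.

### 4.3 The largest eigenvalue

For $z=e^{-i\theta}$, regard $P(z,\cdot)$ as having $p$ roots $\rho$ on the Riemann sphere, and write

$$P(z,w)=C(z)\prod_{|\rho|<1}(\rho-w)\prod_{|\rho|\ge1}(1-w/\rho),\qquad \Phi(\theta)=e^{i\pi pp'/4}z^{-p'/2}C(z).\tag{4.10}$$

A root can reach the unit circle only at $\rho=1$, where the two types of factor agree. So $\Phi$ is non-zero and continuous in $\theta$ and in the couplings. It is also analytic on the closed interval $[0,\pi]$. Indeed, near each point of this interval a fixed contour separates the two groups of roots, provided the root $1$ at the endpoints is assigned to the inner group.

Equations (4.6) and (4.3) give

$$\Phi(-\theta)=\Phi(\theta),\qquad \Phi(\pi-\theta)=\Phi(\theta)^*,\qquad \Lambda_0^2=\prod_{j=0}^{n-1}\Phi(jh),\qquad h=\frac{2\pi}{n}.\tag{4.11}$$

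We fix the signs at the point where all $u_{j,y}=\pi/8$. There $T=t_1^{p'}$, and Sec. 4.1 applies equally to the single factor $t_1$ with a $1\times1$ cell. For that cell,

$$\sqrt2\,P=1-iz-w(z-i),\qquad e^{i\pi/4}e^{i\theta/2}C=\sqrt{1+|\sin\theta|}\quad(|\theta|\le\pi).$$

The leading eigenvalue of $t_1$ therefore has a positive square, and $\Lambda_0>0$. The function $\Phi$ of the $p\times p'$ cell is a product of these positive factors.

In general $\Phi(\pi/2)$ is real and non-zero, so it is positive by connectedness. Let $\varphi$ be the continuous logarithm of $\Phi$ on $[0,\pi]$ that is real at $\pi/2$. Then

$$\Lambda_0=\exp\Big[\tfrac12\varphi(0)+\sum_{j=1}^{(n-1)/2}\varphi(jh)\Big].\tag{4.12}$$

Indeed, the two sides have the same square, are continuous and non-zero on a connected set, and are positive at one point of it. Equations (4.1), (4.3) and (4.12), together with complex conjugation, give all $2^L$ eigenvalues.

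To expand Eq. (4.12) we need the odd derivatives of $\varphi$ at the endpoints. Continue $\varphi$ analytically to a small negative argument $-\theta$. The continuation still treats the root $\rho=e^{\varepsilon(\theta)}$ as an inner one, although it now lies outside the circle. Since $\rho-w=\rho(1-w/\rho)$, the true value $\Phi(-\theta)=\Phi(\theta)$ is $\rho$ times the continued value. The same argument applies at $\pi$. For the continued function we obtain

$$\varphi(\theta)-\varphi(-\theta)=\varepsilon(\theta),\qquad \varphi(\pi-\theta)-\varphi(\pi+\theta)=\varepsilon(\theta)^*.\tag{4.13}$$

The points $jh$ lie at integer multiples of $h$ from $0$, and at half-odd multiples of $h$ from $\pi$. The Euler–Maclaurin formula of Appendix B therefore gives

$$\log\Lambda_0=-nf_{\rm bulk}+\frac12\sum_{k=1}^Kh^{2k-1}\big[g_k\,\zeta(1-2k,1)+g_k^*\,\zeta(1-2k,\tfrac12)\big]+O(h^{2K+1}).\tag{4.14}$$

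Here $f_{\rm bulk}=-\frac1{2\pi}\int_0^\pi\varphi\,d\theta$, which is real by Eq. (4.11).

### 4.4 Excited states

The $\rho_l$ are the roots of $P(z,\cdot)$ inside the unit circle, taken over all $z$ with $z^n=1$. Fix a small $\theta_0>0$. The two curves found in Sec. 4.2 supply the roots

$$e^{-\varepsilon(hr)}\quad(r=1,2,\dots),\qquad e^{-\varepsilon(hr)^*}\quad(r=\tfrac12,\tfrac32,\dots),\qquad hr\le\theta_0.\tag{4.15}$$

By compactness, all the others satisfy $|\rho_l|\le e^{-\delta_0}$, with $\delta_0>0$ independent of $n$.

For large $n$, the eigenvalues with $\log|\Lambda_0/\Lambda|=O(1/n)$ are therefore exactly those obtained by multiplying $\Lambda_0$ by roots (4.15) with bounded $r$. Let $\mathcal A$ and $\bar{\mathcal A}$ be the sets of integer and half-odd values of $r$ used. Inserting Eqs. (4.9) and (4.14) proves Eq. (1.2).

At first order we have $I_1=\frac1{24}+\sum_{\mathcal A} r$ and $\bar I_1=-\frac1{48}+\sum_{\bar{\mathcal A}} r$. These are the values for $c=\frac12$ and a ground state with $(\Delta,\bar\Delta)=(\frac1{16},0)$.

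## 5. The twisted partition function to all orders

Summing Eq. (4.1) over both sectors gives the exact formula

$$Z=2\,{\rm Re}\Big[\Lambda_0^m\prod_{l=1}^{L-1}(1+\rho_l^m)\Big].\tag{5.1}$$

Let $n\to\infty$ with $\beta=2\pi m/n$ in a compact subset of $(0,\infty)$, and put $q^r=e^{-\beta g_1r}$. The roots not listed in Eq. (4.15) change the product by a factor $1+O(ne^{-\delta_0m})$.

For the remaining roots, write $m\varepsilon(hr)=\beta r\,g(h^2r^2)$ with $g(v)=g_1+g_2v+g_3v^2+\cdots$. For small $\theta_0$, ${\rm Re}\,g$ has a positive lower bound on $[0,\theta_0^2]$. The $K$-th derivative of $\log(1+e^{-\beta r g(vr^2)})$ with respect to $v\in[0,h^2]$ is then $O(r^{3K}e^{-\delta_1r})$ for some $\delta_1>0$. This bound is summable over $r$. We may thus expand each logarithm in $h^2$ with a total remainder $O(h^{2K})$. The sums over $r$ can then be extended to infinity with an exponentially small error.

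To write the coefficients, let $d_{k,l}$ be the coefficient of $v^k$ in $(g(v)-g_1)^l$. For $a=1$ and $a=\frac12$ define

$$\mathcal E_{a,k}(q)=-\tfrac12\zeta(-2k-1,a)+\sum_{r=a,a+1,\dots}\frac{r^{2k+1}q^r}{1+q^r},\qquad \mathcal F_{a,k}=\sum_{l=1}^k\frac{(-\beta)^l}{l!}\,d_{k,l}\,(q\partial_q)^{l-1}\mathcal E_{a,k}.\tag{5.2}$$

The $l$-th derivative of $\log(1+q^re^{rx})$ at $x=0$ equals $(q\partial_q)^{l-1}[rq^r/(1+q^r)]$. Hence $\mathcal F_{a,k}$ is the coefficient of $h^{2k}$ from one family of roots, including its share of Eq. (4.14). The terms of order $h^0$ give

$$q^{1/24}\prod_{j\ge1}(1+q^j)=\chi_{1/16},\qquad q^{-1/48}\prod_{j\ge1}(1+q^{j-1/2})=\chi_0+\chi_{1/2}.$$

We conclude that, for every $K$,

$$e^{nmf_{\rm bulk}}Z=2\,{\rm Re}\Big[\chi_{1/16}\,(\chi_0+\chi_{1/2})^*\exp\sum_{k=1}^{K-1}h^{2k}\big(\mathcal F_{1,k}+\mathcal F_{1/2,k}^*\big)\Big]+O(n^{-2K}).\tag{5.3}$$

In particular, $e^{nmf_{\rm bulk}}Z=Z_{(1,2)}(q)+O(n^{-2})$ on every admissible lattice. By Eq. (4.9), $q=e^{2\pi i\tau}$ with $\tau=m\pi_2/(n\pi_1)$.

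The corrections are built from Eisenstein series $E_{2k+2}=1+O(q)$. Using $\frac{x}{1+x}=\frac{x}{1-x}-\frac{2x^2}{1-x^2}$ one finds

$$\mathcal E_{1,k}=\tfrac12\zeta(-2k-1,1)\big[E_{2k+2}(q)-2E_{2k+2}(q^2)\big],\qquad \mathcal E_{1/2,k}(q)=2^{-2k-1}\mathcal E_{1,k}(q^{1/2})-\mathcal E_{1,k}(q).$$

## 6. Universality of the amplitude ratios

### 6.1 Duality-twisted boundary conditions

Define real amplitudes by

$$-\log\Lambda_0\sim nf_{\rm bulk}+\sum_{k\ge1}\frac{a_k+ia_k'}{n^{2k-1}},\qquad \log\frac{\Lambda_0}{\Lambda}\sim\sum_{k\ge1}\frac{b_k+ib_k'}{n^{2k-1}}.$$

Thus $a_k$ belongs to the free energy and $b_k$ to an inverse correlation length. We insert into Eq. (1.2) the values

$$\zeta(1-2k,1)=-\frac{B_{2k}}{2k},\qquad \zeta(1-2k,\tfrac12)=(2^{1-2k}-1)\,\zeta(1-2k,1),$$

where $B_{2k}$ are the Bernoulli numbers. This gives

$$a_k=\frac{\pi^{2k-1}B_{2k}}{4k}\,{\rm Re}\,g_k,\qquad a_k'=(4^k-1)\frac{\pi^{2k-1}B_{2k}}{4k}\,{\rm Im}\,g_k.$$

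The amplitudes $b_k$ and $b_k'$ are proportional to the same two numbers, and

$$\frac{b_k}{a_k}=\frac{4k}{B_{2k}}\sum_{r\in\mathcal A\cup\bar{\mathcal A}}(2r)^{2k-1},\qquad \frac{b_k'}{a_k'}=\frac{4k}{(4^k-1)B_{2k}}\sum_{r\in\mathcal A\cup\bar{\mathcal A}}(-1)^{2r}(2r)^{2k-1}.\tag{6.1}$$

If a denominator on the left vanishes, so does its numerator.

For a single value of $r$, the first formula gives the two families of ratios of Ref. [9]. Equation (6.1) establishes them for every admissible lattice and extends them to every low-lying state. The second formula is the analogous statement for the phases of the eigenvalues.

The constants $g_k$ themselves obey no further universal relation. To see this, take $p=1$ and $p'=2K$. Then

$$P=\prod_y(c_y-is_yz)-w\prod_y(c_yz-is_y),\qquad \varepsilon(\theta)=-2i\sum_{y=1}^{2K}\arctan\Big(e^{4iu_y}\tan\frac\theta2\Big).\tag{6.2}$$

Hence $g_k=\sum_y\mathcal P_k(e^{4iu_y})$, where $\mathcal P_k$ is an odd polynomial of degree exactly $2k-1$. The $u$-derivatives of ${\rm Re}\,\mathcal P_k$ and ${\rm Im}\,\mathcal P_k$, for $k\le K$, are $2K$ linearly independent trigonometric polynomials. So the Jacobian of the map $(u_1,\dots,u_{2K})\mapsto(g_1,\dots,g_K)$ is non-zero somewhere, and its image contains an open subset of $\mathbb C^K$.

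### 6.2 Periodic boundary conditions

Without the seam, self-duality is not needed. Take any doubly periodic planar graph with bounded, simply connected faces and positive couplings, at its critical temperature. We use two published results [14,21].

1. The Kac–Ward determinant $P(z,w)$ of the unit cell is a real Laurent polynomial with $P(z,w)=P(1/z,1/w)$. It is positive for $|z|=|w|=1$ except at $(1,1)$, where it vanishes with a positive definite Hessian in the two angles.
2. Put $P_{\epsilon\epsilon'}=\prod_{z^n=\epsilon}\prod_{w^m=\epsilon'}P(z,w)$. Up to a constant factor per cell, the partition function of the $n\times m$ torus is $\frac12\big(\sqrt{P_{--}}+\sqrt{P_{-+}}+\sqrt{P_{+-}}\big)$.

By the first result, two analytic branches cross at $(1,1)$. For $z=e^{-i\theta}$ they are $w=e^{-\varepsilon(\theta)}$ and $w=e^{\varepsilon(\theta)^*}$, with ${\rm Re}\,\varepsilon'(0)>0$. Inversion preserves each tangent line, and hence each branch. So $\varepsilon=\sum_k g_k\theta^{2k-1}$ is odd.

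For $|w|=1$ write $P=\Phi(\theta)\prod_\rho|1-\rho/w|^2$. The product runs over the roots in the closed unit disc, with the double root at $\theta=0$ counted once. Then $\Phi$ is positive and even, and it is analytic on $[0,2\pi]$. For small $\theta>0$, the inner root close to $1$ is $e^{-\varepsilon(\theta)}$ at $\theta$ and $e^{-\varepsilon(\theta)^*}$ at $-\theta$. Reflecting a root $\rho$ in the unit circle multiplies $\Phi$ by $|\rho|^2$. As in Eq. (4.13), the odd part of the continued function $\log\Phi$ is therefore ${\rm Re}\,\varepsilon$.

Put $\Lambda_\pm=\prod_{z^n=\pm1}\Phi^{1/2}$. The set of roots is invariant under complex conjugation, so the second result becomes

$$Z=\frac{\Lambda_-^m}{2}\Big[\prod_{z^n=-1}\prod_{|\rho|<1}(1+\rho^m)+\prod_{z^n=-1}\prod_{|\rho|<1}(1-\rho^m)\Big]+\Lambda_+^m\prod_{z^n=1}\prod_{|\rho|<1}(1+\rho^m).$$

Since this holds for every $m$, it lists the non-zero eigenvalues of the transfer matrix.

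Applying Appendix B to $\log\Lambda_\pm$ gives Eq. (1.2) again, with different sectors. Either both chiralities have half-odd $r$ and the constant $\zeta(1-2k,\frac12)$, with an even total number of excitations, or both have integer $r$ and the constant $\zeta(1-2k,1)$. The ground state is $\Lambda_-$. The spin level is $\Lambda_+$, and the energy level has $r=\frac12$ in both chiralities. For these two levels we find, respectively,

$$\frac{b_k}{a_k}=-\frac{2^{2k}-1}{2^{2k-1}-1},\qquad \frac{b_k}{a_k}=-\frac{4k}{(2^{2k-1}-1)B_{2k}}.\tag{6.3}$$

Up to the sign convention for the free energy, these are the ratios found for three lattices in Ref. [3]. They thus hold for every critical, doubly periodic planar ferromagnet.

## 7. Perturbing conformal fields and structure constants

The numbers (1.3) are known as the eigenvalues of the local integrals of motion at $c=\frac12$ [11,23]. We recall the short derivation in order to identify the fields.

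Let $\psi(v)=\sum_r\psi_re^{-rv}$ be a chiral Majorana field on the cylinder, with $\{\psi_r,\psi_{r'}\}=\delta_{r+r',0}$. Its positive modes are $r=a,a+1,\dots$, where $a=1$ or $a=\frac12$. The zero mode of $\psi(v+\epsilon)\psi(v)-1/\epsilon$ is

$$2\sum_{r>0}\psi_{-r}\psi_r\sinh r\epsilon+\sum_{r>0}e^{-r\epsilon}+\tfrac12\delta_{a,1}-\frac1\epsilon=2\sum_{k\ge1}\frac{\epsilon^{2k-1}}{(2k-1)!}\Big[\sum_{r>0}r^{2k-1}\psi_{-r}\psi_r-\tfrac12\zeta(1-2k,a)\Big].$$

Hence $I_{2k-1}$ is the eigenvalue of the zero mode of $\frac12{:}\partial^{2k-1}\psi\,\psi{:}$. This is a field of spin $2k$ in the family of the identity, and Eq. (1.3) gives its diagonal structure constants in all states.

By Eq. (1.2), these fields and their antiholomorphic partners reproduce the low-lying lattice spectrum to all orders. Their couplings are the Taylor coefficients in Eq. (4.9). No product of charges occurs. In particular there is no term $I_1\bar I_1$, which the product of the two components of the stress tensor would generate.

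At level four the family of the identity has only one field modulo derivatives. The zero mode of $L_{-2}^2$ is therefore proportional to $I_3$, and its vacuum value $49/11520$ [2] shows that it equals $\frac76I_3$. Equation (1.3) then gives

$$\tfrac76(I_3+\bar I_3)=-\frac7{11520}+\frac76\sum_{r\in\mathcal A\cup\bar{\mathcal A}}r^3.$$

For a single excitation, this agrees with the structure constants that Ref. [9] obtained from correlation functions.

## 8. Conclusion

We have obtained the exact spectrum of the duality-twisted Ising model for arbitrary self-dual periodic couplings, Eqs. (4.1), (4.3) and (4.12). Its low-lying levels and its torus partition function have the complete expansions (1.2) and (5.3). Apart from the bulk free energy, the lattice enters these expansions through a single odd function $\varepsilon(\theta)$.

It follows that the amplitude ratios (6.1) are the same on all these lattices, at every order and for every low-lying state. With periodic boundary conditions, the corresponding statement holds for all critical periodic planar ferromagnets. For this class, it answers the questions on higher orders and other lattices raised in Refs. [3,12].

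The derivation uses two properties beyond conformal invariance. The spectrum is additive in the excitations, and the two chiralities have complex conjugate couplings. We make no claim for crossing bonds or higher spin, where additivity is not expected and the ratios are numerically found to change [15].

## Appendix A. Self-dual planar lattices

Let $\mathcal G$ be a periodic planar graph with bounded, simply connected faces and couplings $0<J<\infty$. Suppose that a translation $\omega_1$ exchanges the weighted graph with its Kramers–Wannier dual, and that an independent translation $\omega_2$ preserves it. Identify $\omega_1$ and $\omega_2$ linearly with $(p,0)$ and $(0,p')$, where $p$ is odd, $p'$ is even, and both are large.

Let $H$ be the medial graph of $\mathcal G$, and let $H_0$ be the grid joining the centres of adjacent faces of our array. Orient the edges of both so that the spin lies on the left. Incoming and outgoing edges then alternate at each vertex. The translation $\omega_1$ reverses both orientations, and $\omega_2$ preserves them.

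A directed path in $H_0$ turns at every step, and it may turn either way. When the grid is fine, it can therefore follow any given curve closely. So we can place the vertices of $H$ on vertices of $H_0$ and replace its edges by disjoint directed paths, compatibly with both translations.

At the vertices of $H$, choose $u$ to reproduce the coupling $J$. This choice is periodic, because a shift by $p$ replaces $J$ by its dual. At every other vertex of $H_0$, choose $u=0$ or $u=\pi/4$ so that the drawn diagonal is not crossed by a path. The diagonal pairs the four edges at that vertex into two arcs.

The unused edges now form closed loops inside the faces of $H$. As long as a loop remains, some loop passes through the same vertex as another curve. Switching the diagonal there, and at all translates, merges the two curves and changes $H$ at most by a deformation.

When no loop is left, each face of $H$ is a disc that retracts onto a single cluster. All clusters are therefore finite trees. Contracting the infinite bonds and deleting the absent ones gives back $\mathcal G$, and the seam (2.2) imposes the duality twist on it. The normalization of the bond weights affects only $f_{\rm bulk}$.

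## Appendix B. The Euler–Maclaurin formula

For a smooth function $f$ with compact support in $[0,\infty)$ and $0<a\le1$, the Euler–Maclaurin formula reads

$$\sum_{j\ge0}f\big((j+a)h\big)=\frac1h\int_0^\infty f\,d\theta+\sum_{l=0}^{2K}\zeta(-l,a)\frac{f^{(l)}(0)}{l!}h^l+O(h^{2K+1}).$$

Here $\zeta(-l,a)=-B_{l+1}(a)/(l+1)$, with $B_l(a)$ the Bernoulli polynomials. For $a=1$ and $a=\frac12$, all coefficients with even $l$ vanish except $\zeta(0,1)=-\frac12$.

On a finite interval we split the function by a smooth partition of unity and apply the formula at each end. In Eq. (4.12) we take $a=1$ at $\theta=0$ and $a=\frac12$ at $\theta=\pi$. The term with $l=0$ cancels $\frac12\varphi(0)$, and the odd derivatives are given by Eq. (4.13). This yields Eq. (4.14). For $\log\Lambda_+$ and $\log\Lambda_-$ in Sec. 6.2 we take $a=1$ and $a=\frac12$, respectively, at both ends of $[0,2\pi]$.
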